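# A short proof of the gluing theorem for special Lagrangians with conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Imagi showed that a compact special Lagrangian with isolated conical singularities can be smoothed by gluing in asymptotically conical models, provided two cohomological equations hold. We give a short proof of the general theorem, including smooth dependence on parameters. We write the error as the differential of a small form and remove it with one contraction. The uniform linear estimate comes from an energy comparison for an $L^2$-orthogonal projection.

## 1. Introduction

### 1.1 Setting

Let $m\ge3$, and let $(\omega^s,J^s,\Omega^s)$, $s\in\mathbb R^n$, be a smooth family of almost Calabi–Yau structures on a $2m$-manifold $M$. Thus $(\omega^s,J^s)$ is Kähler, with metric $g^s$, and $\Omega^s$ is a holomorphic volume form. Define $\psi^s>0$ by
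$$(\psi^s)^{2m}(\omega^s)^m/m!=(i/2)^m(-1)^{m(m-1)/2}\,\Omega^s\wedge\overline{\Omega^s}.$$
An $m$-dimensional submanifold is *special Lagrangian* (SL) if the closed forms
$$\Phi_2^s=\omega^s,\qquad \Phi^s_m=\operatorname{Im}\Omega^s$$
vanish on it. The index $p$ always ranges over $\{2,m\}$.

Let $X\subset M$ be SL for $s=0$, with compact closure $\bar X=X\sqcup S$, where $S$ is finite and nonempty. For each $x\in S$ we are given:

* a chart centred at $x$, at whose origin $(\omega^0,J^0,\psi^0(x)^{-m}\Omega^0)$ is the standard structure of $\mathbb C^m$;
* an SL cone $C_x\subset\mathbb C^m\setminus\{0\}$ with compact smooth link $\Sigma_x$;
* a properly embedded SL submanifold $L_x\subset\mathbb C^m$.

Write $C,\Sigma,L$ for the disjoint unions over $x$, and put $r=|z|$. A tensor is $O(h)$ if, for every $k\ge0$, its $k$-th derivative is bounded by $c_khr^{-k}$. We assume that the ends of $X$ and $L$ are parametrised by maps
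$$\phi_X(z)=z+O(r^{\mu-1})\ \text{ on } C\cap\{r<r_0\},\qquad \phi_L(z)=z+O(r^{-1})\ \text{ on } C\cap\{r>R_0\},\tag{1}$$
where $\mu>2$. We may take $\mu\le3$. These assumptions are implied by [I, Hypothesis 2.8]. Let $N$ be the closed manifold obtained by joining the ends of $X$ to those of $L$.

On a ball or truncated cone, define the radial homotopy operator
$$K\Phi=\int_0^1\tau^*(r\partial_r\lrcorner\,\Phi)\,\frac{d\tau}\tau,$$
where $\tau^*$ is pullback by $z\mapsto\tau z$. If $\Phi$ is closed, has positive degree, and is $O(r^j)$ with $j\ge0$, then $dK\Phi=\Phi$ and $K\Phi=O(r^{j+1})$.

In each chart let $\Phi_p'$ be the constant form equal to $\Phi^0_p$ at the origin. Put
$$\Psi_p^s=K\Phi_p^s,\qquad \Psi'_p=K\Phi'_p=\tfrac1p\,r\partial_r\lrcorner\,\Phi'_p .$$
Since $C$ is an SL cone, $\Psi'_p|_C=0$. Since $L$ is SL, $\Psi'_p|_L$ is closed. Let
$$\Lambda_p=[\Psi_p'|_L]\in H^{p-1}(L).$$
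The restrictions of $\Lambda_2$ and $\Lambda_m$ to $\Sigma_x$ are Joyce's classes $Y(L_x)$ and $\psi^0(x)^mZ(L_x)$.

Let $\chi_0$ be a cutoff on $X$ that is supported in the ends and equals $1$ near $S$. The image of $[\Phi_p^s]$ in $H^p(\bar X)\cong H^p_c(X)$, and the connecting map $\partial:H^{p-1}(C)\to H^p_c(X)$, are
$$[\Phi^s_p]_X=\big[\Phi_p^s|_X-d(\chi_0\Psi_p^s|_X)\big],\qquad \partial[\sigma]=[-d\chi_0\wedge\sigma].$$
We apply $\partial$ to classes on $L$ by first restricting them to the ends. The signs are forced by Stokes' theorem; see the remark in §6.

### 1.2 Results

Define $\lambda>0$ by requiring $\lambda(\lambda+m-2)$ to be the least positive eigenvalue of the Laplacian on $\Sigma$. Linear functions are harmonic on $C$, so $\lambda\le1$. Fix $\nu\in(0,\lambda/2)$ and put $\kappa=\nu(1-2/\mu)>0$. The parameters are
$$\pi=(s,t,y),\qquad s\in\mathbb R^n,\quad t>0,\quad y=(y_2,y_m)\in H^1(L)\oplus H^{m-1}(L),$$
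and we measure them by
$$\delta=t^\kappa+|s|\,t^{\nu-2}+|y| .$$

**Theorem 1.** *There are $\delta_0>0$ and a smooth family of embeddings $F_\pi:N\to M$, defined on the open set $\{\delta<\delta_0\}$, with the following properties.*

**(a)** *$F_\pi(N)$ is SL in $(M,\omega^s,J^s,\Omega^s)$ whenever*
$$[\Phi_p^s]_X=t^p\,\partial(\Lambda_p+y_p)\qquad(p=2,m).\tag{B}$$

**(b)** *As $\delta\to0$, $F_\pi(N)$ converges to $\bar X$ as a multiplicity-one varifold, and smoothly away from $S$.*

**(c)** *Let $B$ be any sufficiently large closed ball about $0\in\mathbb C^m$. For small $\delta$ there is, in the chart at $x$, a diffeomorphism $L_x\cap B\to t^{-1}F_\pi(N)\cap B$. For every $k$ it lies within $c_{k,B}\,\delta$ of the inclusion in $C^k$.*

A map on an arbitrary subset of parameter space is called smooth if it extends smoothly near each point.

**Corollary 2.** *Let $\mathcal G\subset\mathbb R^n\times(0,\infty)$. Let $\beta_x,\gamma_x$ be smooth functions on $\mathcal G$ bounded in absolute value by $c(|s|^\epsilon+t^\epsilon)$ for some $\epsilon>0$. Suppose that every $(s,t)\in\mathcal G$ satisfies:*

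**(i)** $[\omega^s]_X=\partial\big(\bigoplus_x t^2(1+\beta_x)Y(L_x)\big)$;

**(ii)** *for each component $W$ of $X$,*
$$[\bar W]\cdot[\operatorname{Im}\Omega^s]=\sum t^m\psi^s(x)^m(1+\gamma_x)\,[\Sigma_{xj}]\cdot Z(L_x),$$
*where the sum is over the components $\Sigma_{xj}$ of $\Sigma$ that are links of ends of $W$.*

*Then for every $\theta>2-\lambda/2$ there are $t_0>0$ and a smooth family of compact SL submanifolds $N^{st}\subset(M,\omega^s,J^s,\Omega^s)$, indexed by $(s,t)\in\mathcal G$ with $|s|<t^\theta<t_0^\theta$. It satisfies (b) and (c), with a positive power of $t$ in place of $\delta$.*

### 1.3 Previous work and what is new

Joyce [J3, J4] proved the first gluing theorems for general conical singularities. For models with the decay (1), his results [J4, Theorems 6.12, 6.13, 8.9] require $m<6$. The version for families also requires both sides of (ii) to vanish. Pacini [P] developed a weighted approach for conifolds in $\mathbb C^m$ with faster-decaying models.

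Imagi [I] removed both of Joyce's restrictions. His main theorem [I, Theorems 1.4, 2.14, 2.15] is Corollary 2 for $\theta>2$ and $N$ connected. (We read his Condition 2.10(c) in the usual sense of local smooth convergence, as in (c) above.) I know of no other proof in this generality.

His proof has five stages:

1. Build a Lagrangian approximation from conical Weinstein neighbourhoods, a singular harmonic 1-form on $X$, and refined asymptotics of $L$.
2. Invert the Laplacian using weighted Fredholm theory on $X$ and $L$ and a patched parametrix.
3. Solve the equation modulo a cokernel, and estimate the remainder.
4. Remove the remainder with Joyce's perturbation theorem [J3, Theorem 5.3], which needs uniform Sobolev inequalities and an approximate kernel.
5. Prove smooth dependence by estimating all derivatives of both iterations.

The main contribution here is a proof that needs none of this machinery. We interpolate linearly between $X$ and $tL$, without making the result Lagrangian (§2). Condition (B) gives small primitives of the errors (§3). An orthogonal projection solves the linear problem, with no cokernel even when $X$ is disconnected (§4). One contraction and the implicit function theorem finish the proof (§5).

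The statement is also slightly stronger than Imagi's. The corrections $y_p$ need not be proportional to $\Lambda_p$, and $N$ need not be connected. The exponent $\theta$ may be below $2$, as Joyce allows in his narrower setting. This includes the regime $|s|\asymp t^2$ suggested by (i).

Several ideas are borrowed. The first-order formulation and its exactness are McLean's [Mc]. First-order systems are standard in gluing other calibrated submanifolds, as in [L]. Estimating a primitive of the error in $L^2$ follows Joyce's $G_2$ construction [J1]. Comparison with a homogeneous extension is Morrey's Dirichlet growth method [Mo].

### 1.4 Tools

Besides elementary functional analysis, we use Hodge theory on closed manifolds and the following interior Schauder theory [DN; Mo, Chapter 6]. Fix $\alpha\in(0,1)$.

**(E)** Let $\mathcal D$ be a linear first-order system with injective symbol on a ball $B$, and let $B'\Subset B$. For $\xi\in C^{k+1,\alpha}$,
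$$\|\xi\|_{C^{k+1,\alpha}(B')}\le c\big(\|\mathcal D\xi\|_{C^{k,\alpha}(B)}+\|\xi\|_{L^2(B)}\big).$$
The constant depends on $\mathcal D$ only through its ellipticity constant and the $C^{k,\alpha}$ norms of its coefficients. If the coefficients are smooth, every $\xi\in L^2$ with $\mathcal D\xi\in C^{k,\alpha}$ is locally $C^{k+1,\alpha}$.

(The overdetermined case reduces to the determined one by using $\mathcal D^*\mathcal D$ and freezing coefficients.)

From now on $\delta$ is small, and constants $c$ do not depend on $\pi$.

## 2. The glued map

Shrink the ends so that the parametrisations (1) extend slightly further and are close to the inclusion in the scale-invariant $C^1$ sense. Arrange also that the charts are disjoint and contain the ball of radius $3r_0$.

Realise $N$ as the union of the open sets
$$N^X=X\setminus\phi_X\{r\le tR_0\},\qquad N^L=L\setminus\phi_L\{r\ge r_0/t\}.$$
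They are glued along the *neck* $C\cap\{tR_0<r<r_0\}$ by $\phi_X(z)\sim z\sim\phi_L(z/t)$. Stretching the neck identifies these manifolds with a fixed one, smoothly in $t$. Extend $r$ continuously to $N$ by the constants $tR_0$ and $r_0$.

Let $f_X:N^X\to M$ be the inclusion. Let $f_L:N^L\to M$ be $t$ times the inclusion, read in the charts. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\ell=t^{2/\mu},\qquad \chi_\ell=\chi(r/\ell),\qquad \chi_0=\chi(3r/r_0),\qquad f=\chi_\ell f_L+(1-\chi_\ell)f_X .$$
By (1),
$$f(z)=z+O(r^{\mu-1}+t^2/r)\quad\text{on the neck}.\tag{2}$$
The two error terms are equal at $r=\ell$, and $t\ll\ell\ll1$.

**Uniformity.** Take any sequence with $\delta\to0$, any radii $\rho\in[tR_0,r_0]$, and a fixed $D>1$. Along a subsequence, one of the following holds on the region $\{\rho/D\le r\le D\rho\}$.

* $\rho$ is bounded below. Then $f$ is eventually the inclusion of a compact part of $X$.
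* $\rho/t$ is bounded. Then $t^{-1}f$ is eventually the inclusion of a compact part of $L$.
* $\rho\to0$ and $t/\rho\to0$. Then, by (2), $\rho^{-1}f(\rho\,\cdot)$ converges smoothly to the inclusion of a compact part of $C$.

In the last two cases the dilated ambient structure converges smoothly to a flat one. So at every scale $f$ is close to one of three fixed SL embeddings.

It follows that
$$g=f^*g^s,\qquad dV=f^*\operatorname{Re}\Omega^s$$
are a metric and a volume form on $N$. We orient $N$ by $dV$. For a small fixed $\epsilon_0$, the balls $B_z=B(z,\epsilon_0r(z))$, rescaled to unit size, have uniformly bounded geometry to all orders. The ratio of $dV$ to the Riemannian volume form is $O(1)$, as is its inverse. The notation $O(\cdot)$ means the same for $g$ as for the model metrics.

On the neck, $g$ and $\psi^0(x)^{-m}dV$ agree with the metric and volume form of the cone up to relative error
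$$O(|s|+r^{\mu-2}+t^2/r^2).\tag{3}$$

**Norms.** Put
$$w=t^{2-\nu}r^{\nu-1},\qquad\text{so that}\quad w\le cr .$$
Let $|\cdot|_{k,\alpha}(z)$ be the scale-invariant Hölder norm $\sum_{j\le k}r^j\sup|\nabla^j\cdot|+r^{k+\alpha}[\nabla^k\cdot]_\alpha$ on $B_z$. For a 1-form $\xi$, and a pair $a=(a_2,a_m)$ of forms of degrees $1$ and $m-1$, define
$$\|\xi\|=\sup_N w^{-1}|\xi|_{1,\alpha},\qquad \|a\|_*=\sup_N w^{-1}\big(|a|+r\,|da|_{0,\alpha}\big).$$
The second norm is defined for continuous $a$ whose distributional differential is $C^{0,\alpha}$.

## 3. Small primitives of the errors

**Lemma 3.** *There is a pair of smooth forms $a=(a_2,a_m)=O(\delta w)$ on $N$, depending smoothly on $\pi$, such that $da_p=f^*\Phi_p^s$ whenever (B) holds.*

*Proof.* Fix $p$ and drop it from the notation. On $N^L$ we have the primitive $f^*\Psi^s$. We make it small by subtracting closed forms, and then extend it to $N$.

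*Step 1: two closed forms.* Choose a basis of $H^{p-1}(L)$, represented by closed forms that are pulled back from $\Sigma$ near infinity. This gives representatives $\sigma_y=O(|y|r^{-1})$ of $y$, linear in $y$. Since $\Psi'|_C=0$, (1) gives $\Psi'|_L=O(r^{-1})$. Hence the closed form
$$\sigma=t^p(\Psi'|_L+\sigma_y)=f_L^*\Psi'+t^p\sigma_y$$
on $N^L$ satisfies, in the metric $g$,
$$\sigma=O(t^2/r),\qquad t^p\sigma_y=O(|y|t^2/r).$$

The form $\Psi^s$ is smooth in $(s,z)$ and vanishes at $z=0$, and $\Psi^0-\Psi'$ vanishes there to second order. Therefore, on $N^L$,
$$f^*(\Psi^s-\Psi^0)=O(|s|r),\qquad f^*(\Psi^0-\Psi')=O(r^2).\tag{4}$$
In the same way, (1) and $\Psi'|_C=0$ give $\phi_X^*\Psi^0=O(r^{\mu-1})$. This form is closed because $X$ is SL. So it equals $d\eta$, where $\eta=K\phi_X^*\Psi^0=O(r^\mu)$.

*Step 2: a small primitive on $N^L$.* Put
$$b=f^*\Psi^s-\sigma-d\big((1-\chi_\ell)\eta\big),\qquad\text{so that}\quad db=f^*\Phi^s .$$

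* For $r\le\ell$ we have $b=f^*(\Psi^s-\Psi')-t^p\sigma_y$.
* For $r\ge2\ell$ we have $b=f^*(\Psi^s-\Psi^0)-\sigma$.
* In between, $r^{\mu-1}\asymp t^2/r$. So $f^*\Psi'$, by (2), and $d((1-\chi_\ell)\eta)$ are both $O(t^2/r)$.

With (4) this gives
$$b=\begin{cases}O(|s|r+r^{\mu-1}+|y|t^2/r),&r\le\ell,\\ O(|s|r+t^2/r),&r\ge\ell.\end{cases}\tag{5}$$
Divide by $w$. The ratio $|s|r/w$ is at most $c|s|t^{\nu-2}$. The ratio $(t^2/r)/w=(t/r)^\nu$ is bounded and decreasing in $r$, while $r^{\mu-1}/w$ is increasing. Both equal $t^\kappa$ at $r=\ell$. Thus $b=O(\delta w)$.

*Step 3: extension.* The closed form $e=f^*\Phi^s-d(\chi_0b)$ is supported in the fixed compact set $\{r\ge r_0/3\}\subset X$. It is $O(|s|+t^2)$, by (5) and $\Phi^0|_X=0$. On $X$ we have
$$e=\big(\Phi^s|_X-d(\chi_0\Psi^s|_X)\big)+d\chi_0\wedge\sigma-d(d\chi_0\wedge\eta).$$
So its class in $H^p_c(X)$ is $[\Phi^s]_X-t^p\partial(\Lambda+y)$, which vanishes under (B).

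There is a fixed linear operator $G$, continuous in $C^\infty$, such that $Ge$ is supported in $X_1=\{r\ge r_0/6\}$ and $dGe=e$ whenever $[e]=0$ in $H_c^p(X)$. Given $G$, take
$$a=\chi_0b+Ge.$$
This is $O(\delta w)$, since $|s|+t^2\le c\delta w$ on $X_1$. It is smooth in $\pi$ by construction.

For completeness, here is a construction of $G$. Give the double of $X_1$ a reflection-invariant metric, and extend $e$ to an odd form $\tilde e$ on it. Put $\vartheta=d^*\Delta^{-1}\tilde e$, where $\Delta^{-1}$ is the Green operator. On the collar $r_0/6\le r\le r_0/3$ put $\vartheta'=\int_{r_0/6}^r(\partial_r\lrcorner\,\vartheta)\,dr$. Choose $\chi_1$ supported in the collar and equal to $1$ near $\partial X_1$, and set
$$Ge=(1-\chi_1)\vartheta-d\chi_1\wedge\vartheta' .$$
If $[e]=0$ in $H^p_c(X)\cong H^p_c(\operatorname{int}X_1)$, then $\tilde e$ is exact, so $d\vartheta=\tilde e$. The form $\vartheta$ is then closed on the collar. Being odd, it pulls back to zero on $\partial X_1$. Hence $\vartheta=d\vartheta'$ on the collar, and $Ge=\vartheta-d(\chi_1\vartheta')$ is a primitive of $e$. ∎

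## 4. The linear estimate

For a 1-form $\xi$ on $N$ put
$$\star\xi=-\xi^\sharp\lrcorner\,dV,\qquad A\xi=(\xi,\star\xi).$$
The operator $dA=(d,d\star)$ has injective symbol. It will be the linearisation of the SL equations. We use the inner product $\int\langle\zeta,\xi\rangle\,dV=-\int\zeta\wedge\star\xi$.

Let $\mathcal Z$ be the space of **closed $L^2$ 1-forms on $N$ that are exact on the neck**. It is the sum of $dW^{1,2}(N)$ and a finite-dimensional space, so it is closed in $L^2$. Let $P$ be the orthogonal projection onto $\mathcal Z$.

The point of this choice is that the potential of an element of $\mathcal Z$ may be shifted by a different constant on each component of the neck.

**Lemma 4.** *If $h$ is a continuous 1-form with $|h|\le r^{\nu-1}$, then*
$$\int_{\{r\le\rho\}}|Ph|^2\,dV\le c\rho^{m-2+2\nu}\qquad(tR_0\le\rho\le r_0).$$

*Proof.* By uniform approximation we may assume that $h$ is smooth. Then $\zeta=Ph$ is smooth by (E), because $d\zeta=0$ and $d\star\zeta=d\star h$. Put
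$$q=m-2+2\nu,\qquad N_\rho=\{r\le\rho\},\qquad E(\rho)=\int_{N_\rho}|\zeta|^2dV,$$
and fix $q'$ with $q<q'<m-2+\lambda$. Direct integration gives $\int_{N_\rho}|h|^2dV\le c\rho^q$. Since $P$ is an orthogonal projection, $E\le c$.

Let $\epsilon>0$ be small. By (3) there is a large constant $D$ such that, for $Dt\le\rho\le1/D$ and small $s$, the annulus $\epsilon^{1/\lambda}\rho\le r\le\rho$ lies in the neck and the relative error (3) is less than $\epsilon$ there. Fix such a $\rho$.

Write $\zeta=du$ on the neck. Choose the constants so that $u_\rho=u(\rho\,\cdot):\Sigma\to\mathbb R$ has mean zero on every component of $\Sigma$. Then
$$\lambda(\lambda+m-2)\int_\Sigma u_\rho^2\le\int_\Sigma|du_\rho|^2.\tag{6}$$
Let $\varphi(\tau)=(1-\epsilon)^{-1}\max(\tau^\lambda-\epsilon,0)$, and define
$$\zeta'=\zeta\ \text{ outside }N_\rho,\qquad \zeta'=d\big(\varphi(r/\rho)\,u_\rho\big)\ \text{ on }N_\rho .$$
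This form vanishes for $r<\epsilon^{1/\lambda}\rho$. On the neck it is the differential of a Lipschitz function, since $\varphi(1)=1$. So $\zeta'\in\mathcal Z$.

Computing in the cone metric and using (6),
$$\begin{aligned}(1-\epsilon)^2\int_{N_\rho}|\zeta'|^2&\le\frac{\rho^{m-2}}{m-2+2\lambda}\int_\Sigma\big(\lambda^2u_\rho^2+|du_\rho|^2\big)\\&\le\frac{\rho^{m-2}}{m-2+\lambda}\int_\Sigma|du_\rho|^2\ \le\ \frac{\rho}{m-2+\lambda}\int_{\{r=\rho\}}|\zeta|^2 .\end{aligned}$$
This holds on each component separately, so the constant factors $\psi^0(x)^m$ do not affect it. If $\epsilon$ was fixed small enough in terms of $q'$, then for $g$ and $dV$ we get
$$(1+\epsilon)\|\zeta'\|^2_{L^2(N_\rho)}\le\rho E'(\rho)/q' .$$

Now $\zeta$ is the point of $\mathcal Z$ closest to $h$, and $\zeta'=\zeta$ outside $N_\rho$. Thus $\|\zeta-h\|_{L^2(N_\rho)}\le\|\zeta'-h\|_{L^2(N_\rho)}$, and so
$$E(\rho)\le\big(\|\zeta'\|_{L^2(N_\rho)}+2\|h\|_{L^2(N_\rho)}\big)^2\le\rho E'(\rho)/q'+c\rho^q .$$
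This says that $(\rho^{-q'}E)'\ge-c\rho^{q-q'-1}$. Integrating from $\rho$ to $1/D$ gives
$$E(\rho)\le c\rho^{q'}+c\rho^q\le c\rho^q .$$
For $\rho\le Dt$ use $E(\rho)\le E(Dt)$. For $\rho\ge1/D$ use $E\le c$. ∎

**Proposition 5.** *For any pair $a$ with $\|a\|_*<\infty$, put $Ta=(1-P)a_2+P\star^{-1}a_m$. Then*
$$TA=\mathrm{id},\qquad dA\,Ta=da,\qquad\|Ta\|\le c\|a\|_* .$$
*Moreover, $\ker T$ does not depend on $\pi$.*

*Proof.* The first identity is immediate. Let $h=\star^{-1}a_m-a_2$ and $\xi=Ta=a_2+Ph$. Then $\xi-a_2$ is closed. Also $\star^{-1}a_m-\xi=(1-P)h$ is orthogonal to all exact forms, which means that $a_m-\star\xi$ is closed. So $dA\xi=da$.

We have $|a_2|+|h|\le c\|a\|_*w$. By Lemma 4, the root mean square of $\xi$ over the doubled ball $2B_z$ is at most $c\|a\|_*w(z)$. Applying (E) to $dA\xi=da$ on this ball, rescaled to unit size, gives $|\xi|_{1,\alpha}(z)\le c\|a\|_*w(z)$.

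Finally, $Ta=0$ exactly when $a_2\in\mathcal Z$ and $\int\zeta\wedge a_m=0$ for all $\zeta\in\mathcal Z$. These conditions do not involve the metric, and $\mathcal Z$ depends only on the isotopy class of the neck. ∎

## 5. Proof of Theorem 1

**The equation.** Let $\exp$ be the exponential map of a fixed metric on $M$ that is Euclidean on the chart balls of radius $2r_0$. For a 1-form $\xi$ with $\|\xi\|$ small, put
$$v=-J^s\,df(\xi^\sharp),\qquad f_\xi=\exp_fv .$$
The homotopy formula gives
$$f_\xi^*\Phi^s_p=f^*\Phi^s_p+dH_p(\xi),\qquad H_p(\xi)=\int_0^1f_{\tau\xi}^*\big(\partial_\tau f_{\tau\xi}\lrcorner\,\Phi_p^s\big)\,d\tau.\tag{7}$$
For $\xi\in C^1$ this holds in the sense of distributions, by approximation.

The linear part of $H_p$ is $f^*(v\lrcorner\,\Phi^s_p)$. Since $\omega^s=g^s(J^s\cdot,\cdot)$ and $\Omega^s$ has type $(m,0)$,
$$f^*(v\lrcorner\,\omega^s)=\xi,\qquad f^*(v\lrcorner\operatorname{Im}\Omega^s)=-\xi^\sharp\lrcorner\,f^*\operatorname{Re}\Omega^s=\star\xi .$$
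These identities hold exactly, although $f$ is not Lagrangian. Write $H=(H_2,H_m)=A+Q$.

By (7), both $Q(\xi)$ and $dQ(\xi)$ are smooth pointwise functions of $(\xi,\nabla\xi)$. In particular $dQ(\xi)$ contains no second derivatives of $\xi$. Both functions vanish to second order at zero.

On a ball $B_z$ rescaled to unit size, these functions have uniformly bounded derivatives, by §2. Scaling back, the difference $U=Q(\xi)-Q(\xi')$ satisfies
$$|U|+r|dU|_{0,\alpha}\le c\,r^{-1}\big(|\xi|_{1,\alpha}+|\xi'|_{1,\alpha}\big)\,|\xi-\xi'|_{1,\alpha}.$$
As $w\le cr$, it follows that
$$\|Q(\xi)-Q(\xi')\|_*\le c\,(\|\xi\|+\|\xi'\|)\,\|\xi-\xi'\|.\tag{8}$$

**The contraction.** Take $a$ from Lemma 3, so that $\|a\|_*\le c\delta$. We solve
$$T\big(a+H(\xi)\big)=0,\qquad\text{that is,}\qquad\xi=-T\big(a+Q(\xi)\big).\tag{9}$$
By Proposition 5 and (8), the right side is $\frac12$-Lipschitz on a ball $\|\xi\|\le\epsilon_1$, where $\epsilon_1$ does not depend on $\pi$. Its value at $0$ has norm at most $c\delta$. So for $\delta<\delta_0$ it has a unique fixed point $\xi_\pi$ in this ball, and $\|\xi_\pi\|\le c\delta\ll\epsilon_1$.

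Put $F_\pi=f_{\xi_\pi}$. Applying $dA$ to (9) gives $dH(\xi_\pi)=-da$. By (7),
$$F_\pi^*\Phi_p^s=f^*\Phi_p^s-da_p .$$
Under (B) the right side vanishes, by Lemma 3. This gives (a), once we know that $F_\pi$ is a smooth embedding.

**Regularity.** On each rescaled ball, $dH(\xi)=-da$ is a first-order system $\mathcal F(z,\xi,\nabla\xi)=-da$. Here $\mathcal F$ is smooth with uniform bounds, and $\mathcal F(z,0,0)=0$. Its linearisation at $\xi_\pi$ is close to $dA$, so it has injective symbol.

On this ball the $C^{1,\alpha}$ norm of $\xi_\pi$, and each $C^k$ norm of $da$, is at most a constant times $\delta w/r$. Applying (E) to difference quotients gives the same bound for $\xi_\pi$ in $C^{2,\alpha}$ on a smaller ball. Repeating the argument shows that $\xi_\pi$ is smooth and
$$\xi_\pi=O(\delta w).\tag{10}$$

**Embeddedness.** By (10), $v=O(\delta r)$. Hence $t+\operatorname{dist}(F_\pi(z),S)$ is comparable to $r(z)$, and points with the same image have comparable radii.

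Suppose that $F_\pi$ failed to be an injective immersion along a sequence with $\delta\to0$. The failure would occur in regions $\{\rho/D\le r\le D\rho\}$ with $D$ fixed. By §2 and (10), a subsequence of the rescaled maps converges smoothly there to an embedding of a compact part of $X$, $L$ or $C$. This is impossible, because embeddings of compact manifolds are $C^1$-open.

**Convergence.** On each compact subset of $X$, the map $f$ is eventually the inclusion, and $v\to0$ smoothly by (10). The volume of $F_\pi(\{r\le\rho\})$ is at most $c\rho^m$, as is the volume of $X\cap\{r\le\rho\}$. This proves (b).

On each compact subset of $L$, the map $t^{-1}f$ is eventually the inclusion, and $w\asymp t$. By (10), $t^{-1}F_\pi$ is within $c_k\delta$ of the inclusion in $C^k$ there. By the comparison of distance and radius above, only a fixed compact part of $L_x$ is mapped into $B$. If $B$ is large, then $\partial B$ is transverse to $L_x$, by (1). A reparametrisation of size $c_k\delta$ near $\partial B$ then gives the diffeomorphism in (c).

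**Smooth dependence.** Fix $\pi_0$, write $T_0$ for its operator $T$, and let $k\ge1$. Since $\ker T$ does not depend on $\pi$, equation (9) is equivalent to
$$T_0\big(a_\pi+H_\pi(\xi)\big)=0.\tag{11}$$
Both $H_\pi(\xi)$ and $dH_\pi(\xi)$ are smooth pointwise functions of $(\pi,\xi,\nabla\xi)$. By (E), the $C^{k,\alpha}$ norm of $T_0b$ is bounded by a multiple of $\|b\|_{C^0}+\|db\|_{C^{k-1,\alpha}}$. So the left side of (11) is a smooth map of $\pi$ and $\xi\in C^{k,\alpha}$, with values in $C^{k,\alpha}$.

Its $\xi$-derivative at $(\pi_0,\xi_{\pi_0})$ is $\mathrm{id}+T_0Q'$, where $Q'$ is the derivative of $Q$ at $\xi_{\pi_0}$. This operator is invertible on $C^{1,\alpha}$, because $\|T_0Q'\|\le\frac12$.

It is also invertible on $C^{k,\alpha}$. Indeed, suppose $\zeta\in C^{1,\alpha}$ and $\zeta+T_0Q'\zeta=\zeta_1\in C^{k,\alpha}$. Applying $dA$ gives
$$d(A+Q')\zeta=dA\zeta_1\in C^{k-1,\alpha}.$$
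The operator on the left is of first order, with smooth coefficients and injective symbol. So $\zeta\in C^{k,\alpha}$ by (E).

The implicit function theorem gives a smooth family of $C^{k,\alpha}$ solutions of (11) near $\pi_0$. These lie in the ball $\|\xi\|\le\epsilon_1$, so they equal $\xi_\pi$ by uniqueness. Since $k$ and $\pi_0$ are arbitrary, $(\pi,z)\mapsto F_\pi(z)$ is smooth. ∎

## 6. Proof of Corollary 2

Choose $\nu\in(0,\lambda/2)$ with $2-\nu<\theta$. On each $L_x$ set
$$y_2=\beta_x\Lambda_2,\qquad y_m=\Big((1+\gamma_x)\frac{\psi^s(x)^m}{\psi^0(x)^m}-1\Big)\Lambda_m .$$
For $p=2$, equation (B) is (i).

For $p=m$, a class in $H^m_c(X)$ is determined by its integrals over the components $W$. Orient $X$ and $C$ by the real parts of the holomorphic volume forms, and orient $\Sigma$ as the boundary of $C\cap\{r\le1\}$. Then
$$\int_W[\Phi^s_m]_X=[\bar W]\cdot[\operatorname{Im}\Omega^s],\qquad\int_W-d\chi_0\wedge\sigma=\sum\int_{\Sigma_{xj}}\sigma,$$
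where the sum is over the ends of $W$. So (B) for $p=m$ is (ii).

When $|s|<t^\theta$ and $t<1$, we have $\delta\le ct^{\epsilon'}$ for some $\epsilon'>0$. Thus $N^{st}=F_{(s,t,y(s,t))}(N)$ is defined for small $t$, is SL, and satisfies (b) and (c). The family is smooth because $y(s,t)$ extends smoothly near each point of $\mathcal G$, and $F_\pi$ is smooth on an open set. ∎

**Remark.** An equation of the form (B) is necessary, which fixes the signs in §1.1. Let $F:N\to M$ be SL and homotopic to $f$ through maps that send $N^L$ into the charts. Then $F^*\Psi^s_p$ is closed on $N^L\simeq L$. Homotopy invariance of relative de Rham cohomology gives
$$[\Phi_p^s]_X=[F^*\Phi^s_p-d(\chi_0F^*\Psi^s_p)]=\partial[F^*\Psi^s_p].$$
This is (B) with $y_p=t^{-p}[F^*\Psi_p^s]-\Lambda_p$. These classes tend to zero if $(s,t)\to0$ and $t^{-1}F$ tends to the inclusion of $L$ locally in $C^1$.
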